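# A Short Proof of Existence and Regularity for the Kamvissis–Rakhmanov Energy Maximization Problem

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We give a short proof of a theorem of Kamvissis and Rakhmanov. In the external field of the semiclassical focusing nonlinear Schrödinger equation, the equilibrium Green's energy attains its maximum over the continua of a slit half-plane, and if a maximizer avoids the slit then the maximum is attained on an S-curve. The proof rests on an elementary estimate for spreading a point charge over a continuum and on a comparison of Dirichlet integrals. It needs no balayage, no harmonic measure estimate, no differentiation of the equilibrium energy and no Schiffer variation.

## 1. INTRODUCTION

Write $z=X+iY$ and let $\mathbb H=\{Y>0\}$. Fix $A>0$, call $(0,iA]$ the slit, and put $\mathbb K=\mathbb H\setminus(0,iA]$. We form the closure $\bar{\mathbb K}$ in the Riemann sphere, keeping the two sides of the slit apart. It is a topological closed disc. The points $0_+,\infty,0_-$ divide its boundary into the open half-axes $\mathbb R_+$, $\mathbb R_-$ and the slit. Let $\mathbb F$ be the family of continua in $\bar{\mathbb K}$ that contain $0_+$ and $0_-$.

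Let $\rho^0$ be holomorphic in $\mathbb H$ and continuous on $\mathbb H\cup\mathbb R\cup\{\infty\}$, with
$$\operatorname{Re}\rho^0=0\ \text{ on }[0,iA],\qquad \operatorname{Im}\rho^0>0\ \text{ on }(0,iA]\cup\mathbb R. \tag{1}$$
Then $d\mu^0=-\rho^0(\eta)\,d\eta$ is a positive measure on the slit. The Green's function of $\mathbb H$ is
$$G(z,\eta)=\log\frac{|z-\bar\eta|}{|z-\eta|}=\frac12\log\Big(1+\frac{4Y\operatorname{Im}\eta}{|z-\eta|^2}\Big), \tag{2}$$
and $G=0$ when an argument is real. Put $V^\mu=\int G(\cdot,\eta)\,d\mu(\eta)$ and $E(\mu)=\int V^\mu d\mu$. For parameters $x,t\ge0$ the external field is
$$\phi=-V^{\mu^0}-H+2xY+4tXY,\qquad H(z)=\operatorname{Re}\Big(i\pi\int_z^{iA}\rho^0(\eta)\,d\eta\Big). \tag{3}$$
This is the field (3a) of [1]. The field used there for $x<0$ is its mirror image.

For $F\in\mathbb F$, let $M(F)$ consist of the positive measures on $F\setminus\{0_\pm,\infty\}$ with $E(\mu)<\infty$ and $\phi\in L^1(\mu)$. (Mass at $0_\pm$ would change no energy.) Set
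$$E_\phi(\mu)=E(\mu)+2\int\phi\,d\mu,\qquad E_\phi[F]=\inf_{\mu\in M(F)}E_\phi(\mu).$$
A measure $\lambda^F$ attaining the infimum is an equilibrium measure of $F$. A *maximizer* is a continuum that maximizes $E_\phi[\,\cdot\,]$ over $\mathbb F$. A contour $C$ is an *S-curve* if $\lambda^C$ exists, its support is a finite union of analytic arcs, and
$$\frac{\partial}{\partial n_+}\big(\phi+V^{\lambda^C}\big)=\frac{\partial}{\partial n_-}\big(\phi+V^{\lambda^C}\big) \tag{4}$$
at the interior points of the support, $n_\pm$ being the two unit normals.

Our purpose is to reprove the main result of Kamvissis and Rakhmanov [1, Theorem 8]. A maximizer exists, and there is a maximizing piecewise smooth S-curve under their hypothesis, which we take in its weakest form.

**ASSUMPTION (A).** Some maximizer does not meet the slit.

S-curves in an external field go back to Gonchar and Rakhmanov [2], who built on work of Stahl. The field (3) comes from the analysis of the focusing nonlinear Schrödinger equation by Kamvissis, McLaughlin and Miller [3]. The proof in [1] obtains semicontinuity from balayage and Milloux's estimate. It then differentiates the equilibrium energy along deformations of the continuum, and uses Schiffer variations to find an equation for the Cauchy transform of $\lambda^F$. This max-min scheme was developed for logarithmic energy by Rakhmanov [4] and by Kuijlaars and Silva [5], with the help of the theory of critical measures [6]. Bertola and Tovbis [7] treat Green's energy in the field $-Y$. They express it as a Dirichlet integral, as we shall, and then prove Hausdorff continuity and apply Schiffer variations.

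Our proof has three ingredients.

(i) We spread a point charge over a continuum by choosing one point on each of a family of concentric circles. This gives both the maximizer and the equilibrium conditions, with no exceptional set. The idea underlies the classical projection estimates for capacity [8]. A related transfer of measures between nearby sets appears in [9].

(ii) We deform the total potential $u=V^\lambda+\phi$ rather than the measure. Maximality then says that $u$ minimizes its Dirichlet integral under changes of variable. As in the theory of harmonic maps [10], the Hopf differential of $u$ is holomorphic. Rodiac [11] studies the local structure of such functions in general. Here superharmonicity reduces it to a remark about concave functions of one variable.

(iii) We find the contour inside the zero set of $u$, and bound the number of its arcs by the argument principle. In [1] finiteness is argued from meromorphy at the origin. We avoid this, because the slit ends there and (1) provides no continuation of $\rho^0$ across $\mathbb R$.

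Sections 2 and 3 carry out (i), section 4 carries out (ii), and sections 5 and 6 carry out (iii). The main result is Theorem 5.

**REMARKS.**

1. As in [1] (see the last remark of its section 5), the contour may pass through $\infty$, so its arcs may be unbounded. The Appendix, which the proof does not use, shows that the theorem would otherwise be false.

2. We have $H_X=\pi\operatorname{Im}\rho^0$ and $H_Y=\pi\operatorname{Re}\rho^0$. Thus $H$ is harmonic, vanishes on the imaginary axis, and has a bounded gradient that is continuous up to $\mathbb R$. The measure $\mu^0$ has bounded density, so $E(\mu^0)<\infty$, and $V^{\mu^0}$ is continuous and vanishes on $\mathbb R\cup\{\infty\}$. Hence $\phi$ is continuous on $\mathbb H\cup\mathbb R$, harmonic in $\mathbb K$, negative on $\mathbb R_+$ and positive on $\mathbb R_-$. Neither $G$ nor $\phi$ distinguishes the sides of the slit, so we regard measures as living in the plane.

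3. We use the following classical facts about positive measures of finite energy on $\mathbb H$; see [8], [12], [13]. Put $D(v)=\frac1{2\pi}\int_{\mathbb H}|\nabla v|^2$.

   (P1) $V^\mu$ is superharmonic, $\Delta V^\mu=-2\pi\mu$, and $E(\mu-\nu)=D(V^\mu-V^\nu)$.

   (P2) These measures form a complete metric space under $E(\mu-\nu)^{1/2}$, and convergence in this metric implies vague convergence (Cartan).

   (P3) If the restriction of $V^\mu$ to $\operatorname{supp}\mu$ is finite and continuous, then $V^\mu$ is continuous in $\mathbb H$ (Evans–Vasilesco). If the restriction is bounded, then $V^\mu$ is bounded (Maria–Frostman).

4. Suppose the support of such a measure stays away from $a\in\mathbb R$. By (2), for $z$ near $a$ and $\eta$ in the support, $G(z,\eta)$ is comparable to $Y\operatorname{Im}\eta/|a-\eta|^2$. So $V^\mu=O(Y)$ near $a$, and $V^\mu$ continues harmonically across $\mathbb R$ there. On the other hand $G(z,is)/Y\to2/s$ as $z\to0$, so (1) and Fatou's lemma give
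$$V^{\mu^0}(z)/Y\to+\infty\qquad(z\to0). \tag{5}$$

## 2. EXISTENCE OF A MAXIMIZER

When a closed set $F$ meets the circle of radius $s$ about $z$, let $p(z,s)$ be the point $z+se^{i\theta}\in F$ with the least $\theta\ge0$. This is a Borel function of $(z,s)$. If $F$ meets all these circles for $\delta\le s\le2\delta$, let $\nu_{z,\delta}$ be the image of the probability measure $ds/\delta$ on $[\delta,2\delta]$ under $p(z,\cdot)$.

**LEMMA 1.** There is an absolute constant $c$ such that, for all $\eta\in\mathbb C$,
$$\int\log\frac1{|p-\eta|}\,d\nu_{z,\delta}(p)\le\log\frac1{\max(|z-\eta|,\delta)}+c .$$

PROOF: Put $r=|z-\eta|/\delta$. Since $|p(z,s)-\eta|\ge|s-r\delta|$, it suffices to bound $\int_1^2\log\frac{\max(r,1)}{|s-r|}\,ds$. This is a continuous function of $r\ge0$ that tends to $0$ at infinity. ∎

**THEOREM 1.** A maximizer exists. Every maximizer has finite energy and misses $\mathbb R_+$.

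PROOF: The zero measure gives $E_\phi[F]\le0$ for all $F$. On the continuum formed by the two sides of the slit we have $\phi\ge-V^{\mu^0}$, hence $E_\phi(\mu)\ge E(\mu-\mu^0)-E(\mu^0)\ge-E(\mu^0)$. So the supremum is finite.

The continua of a compact metric space form a compact set in the Hausdorff metric. Let $F_n\to F\in\mathbb F$ be any convergent maximizing sequence, possibly constant.

Suppose $a\in F\cap\mathbb R_+$. Choose $0<\epsilon<a$ and $b>0$ with $\phi\le-b$ for $|z-a|\le\epsilon$. Given $\delta\in(0,\epsilon)$, for large $n$ the points $p(a,s)\in F_n$ are defined for $\delta\le s\le\epsilon$, and
$$G\big(p(a,s),p(a,s')\big)\le\log\frac{s+s'}{|s-s'|}.$$
The integral of the right side against $ds'/s'$ over $(0,\infty)$ is a finite constant $c_1$, independent of $s$. The image of $(b/c_1)\,ds/s$ therefore has weighted energy at most $-(b^2/c_1)\log(\epsilon/\delta)$. As $\delta$ is arbitrary, $E_\phi[F_n]\to-\infty$, which is absurd. So $F$ misses $\mathbb R_+$.

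For any continuum $F$ missing $\mathbb R_+$, the infimum $E_\phi[F]$ may be taken over the set $M_c(F)$ of measures in $M(F)$ with compact support in $\mathbb H$. Indeed, mass on $\mathbb R_-$ can be discarded, and the rest can be exhausted by compact sets.

Let $\mu\in M_c(F)$. Choose $\delta_n\to0$ so that $\operatorname{supp}\mu$ lies within distance $\delta_n$ of $F_n$. Since $F_n$ is connected and contains the origin, for large $n$ it carries the measures $\nu_{z,\delta_n}$ for all $z\in\operatorname{supp}\mu$. Put $\mu_n=\int\nu_{z,\delta_n}\,d\mu(z)$. The function $G(z,\eta)+\log|z-\eta|$ is continuous on $\mathbb H\times\mathbb H$, so two applications of Lemma 1 give
$$\iint G\,d\nu_{z,\delta_n}\,d\nu_{\eta,\delta_n}\le G(z,\eta)+O(1),\qquad z,\eta\in\operatorname{supp}\mu .$$
The left side tends to $G(z,\eta)$ for $z\ne\eta$. By dominated convergence $E_\phi(\mu_n)\to E_\phi(\mu)$. Hence $\lim E_\phi[F_n]\le E_\phi(\mu)$ for every $\mu\in M_c(F)$, and $F$ is a maximizer. ∎

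## 3. THE EQUILIBRIUM MEASURE

**THEOREM 2.** A maximizer $F$ has a unique equilibrium measure $\lambda$, and it is carried by $\mathbb H$. Let $\Lambda$ be its support in $\mathbb H$. The function $u=V^\lambda+\phi$ is continuous in $\mathbb H$, and
$$u\ge0\ \text{ on }F\setminus\{\infty\},\qquad u=0\ \text{ on }\Lambda,\qquad E_\phi[F]=-E(\lambda). \tag{6}$$
Moreover, every $C\in\mathbb F$ with $u\ge0$ on $C\setminus\{\infty\}$ is a maximizer, and $\lambda^C=\lambda$.

PROOF: By the parallelogram law, a minimizing sequence $\mu_n\in M_c(F)$ is Cauchy in energy. By (P2) it converges to a measure $\lambda$ on $F\cap\mathbb H$.

Let $\nu\in M_c(F)$, and let $\chi\in C_c(\mathbb H)$ with $0\le\chi\le1$. Compare $\mu_n$ with $\mu_n+\epsilon\nu$ and with $(1-\epsilon\chi)\mu_n$. Letting $n\to\infty$ and then $\epsilon\downarrow0$, we obtain
$$\int u\,d\nu\ge0,\qquad \int\chi u\,d\lambda\le\liminf\int\chi\,(V^{\mu_n}+\phi)\,d\mu_n\le0. \tag{7}$$
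The middle inequality holds because $\chi(z)G(z,\eta)$ is nonnegative and lower semicontinuous.

Let $z\in F\cap\mathbb H$ with $V^\lambda(z)<\infty$, and take $\nu=\nu_{z,\delta}$. As $\delta\to0$ we have $\int V^\lambda d\nu\to V^\lambda(z)$. For the part of $\lambda$ in a small disc about $z$, this follows from Lemma 1 and dominated convergence. The potential of the remaining part is continuous at $z$. Hence $u\ge0$ on all of $F\cap\mathbb H$. On $F\cap\mathbb R$ we have $u=\phi\ge0$.

Now (7) gives $u=0$ $\lambda$-almost everywhere. The set $\{u>0\}\cap\mathbb H$ is open, so it misses $\Lambda$. Thus $V^\lambda=-\phi$ on $\Lambda$, and $u$ is continuous by (P3). It also follows that $\lambda\in M(F)$ and $E_\phi(\lambda)=-E(\lambda)$.

If $u\ge0$ on $C\setminus\{\infty\}$ and $\mu\in M(C)$, then
$$E_\phi(\mu)=-E(\lambda)+E(\mu-\lambda)+2\int u\,d\mu\ge-E(\lambda),$$
with equality only for $\mu=\lambda$. Taking $C=F$ proves the assertions about $F$. Any other such $C$ is then a maximizer. By what has just been proved it has an equilibrium measure, and the case of equality gives $\lambda^C=\lambda$. ∎

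## 4. VARIATIONS OF THE POTENTIAL

We keep the notation of Theorem 2.

**THEOREM 3.** The function $Q=(u_X-iu_Y)^2$ agrees almost everywhere with a function holomorphic in $\mathbb K$.

PROOF: Let $B$ be a disc with closure in $\mathbb K$, and let $g\in C_c^\infty(B)$ be complex valued. For small real $\tau$ the map $\Phi(z)=z+\tau g(z)$ is a diffeomorphism, and $\Phi(F)\in\mathbb F$. Put $u_\tau=u\circ\Phi^{-1}$ and
$$v=u_\tau-\phi=V^\lambda+(u_\tau-u).$$
The last term is continuous, compactly supported and in $W^{1,2}$. So (P1) and mollification give $\int v\,d\mu=\frac1{2\pi}\int\nabla v\cdot\nabla V^\mu$ for $\mu\in M_c(\Phi(F))$. Since $u_\tau\ge0$ on $\Phi(F)$,
$$E_\phi(\mu)\ge E(\mu)-2\int v\,d\mu=D(V^\mu-v)-D(v)\ge-D(v). \tag{8}$$
But $E_\phi[\Phi(F)]\le E_\phi[F]=-D(V^\lambda)$. Therefore $D(u_\tau-\phi)\ge D(u-\phi)$.

As $\phi$ is harmonic in $B$, we have $\int\nabla\phi\cdot\nabla(u_\tau-u)=0$, and the last inequality becomes
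$$\int_B|\nabla u_\tau|^2\ge\int_B|\nabla u|^2 .$$
A change of variables shows that the left side is $\int_B|\nabla u|^2-2\tau\operatorname{Re}\int_BQ\,g_{\bar z}+O(\tau^2)$. Using both $g$ and $ig$, we get $\int Q\,g_{\bar z}=0$. Weyl's lemma finishes the proof. ∎

Since $\Lambda\subset F\cap\{\phi\le0\}$, the set $\Lambda$ stays away from each point of $\mathbb R\setminus\{0\}$. By Remarks 2 and 4, $u$ is $C^1$ up to $\mathbb R\setminus\{0\}$, and
$$u=-H,\qquad u_X=-\pi\operatorname{Im}\rho^0\ne0,\qquad Q\notin(-\infty,0]\qquad\text{on }\mathbb R\setminus\{0\}. \tag{9}$$
In particular $Q\not\equiv0$.

**LEMMA 2.** Let $z_0\in\mathbb K$ be a zero of $u$, and let $k-2\ge0$ be the order of $Q$ at $z_0$. There is a conformal coordinate $w$ centered at $z_0$ such that $|u|=|\operatorname{Re}w^{k/2}|$ near $z_0$. If $k=2$, one of the following holds near $z_0$:

(a) $u=\pm\operatorname{Re}w$, and $z_0\notin\Lambda$;

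(b) $u=-|\operatorname{Re}w|$, and $\Lambda$ coincides with the arc $\operatorname{Re}w=0$.

PROOF: Define $w$ by $w^{k/2}=\int_{z_0}^z\sqrt Q\,dz$. The rays $\operatorname{Re}w^{k/2}=0$ cut a small disc into $k$ sectors. A branch $\zeta$ of $\pm w^{k/2}$ maps each sector onto a half-disc in $\operatorname{Re}\zeta>0$, and there $(2u_\zeta)^2=1$ almost everywhere.

So $u$ is a function of $\operatorname{Re}\zeta$ alone, with slope $\pm1$. This function is concave, because $u$ is superharmonic in $\mathbb K$. It thus has at most one corner, and $u=\pm\operatorname{Re}\zeta$ near the tip of the sector. For $k=2$, superharmonicity excludes $u=|\operatorname{Re}w|$, and the statements about $\Lambda$ follow from $\Delta u=-2\pi\lambda$. ∎

## 5. CONSTRUCTION OF THE CONTOUR

From now on (A) holds, and $F$ is a maximizer that misses the slit.

By Lemma 2, the set $Z=\{z\in\mathbb K:u(z)=0\}$ is a locally finite graph. Its vertices are the zeros of $Q$ on $Z$, and its edges are analytic arcs. It contains no closed curve. Otherwise, $\mathbb K$ being simply connected, some component of $\mathbb K\setminus Z$ would have compact closure in $\mathbb K$, and $u$ would be harmonic and nonzero there with zero boundary values.

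**THEOREM 4.** There is a simple curve $\gamma\subset Z$ that runs from $0_+$ to $\infty$ and contains $\Lambda$.

PROOF: Let $N$ be the component of $\{z\in\mathbb K:u<0\}$ adjacent to $\mathbb R_+$. It is disjoint from $F$. Its closure misses the slit, since otherwise an arc avoiding $F$ would join $\mathbb R_+$ to the slit and separate $0_+$ from $0_-$.

Consider the edges of $Z$ that have $N$ on exactly one side. An even number of them meet at each vertex. Pairing them off, we obtain a locally finite family of simple curves whose ends leave every compact subset of $\mathbb K$. These curves cannot accumulate on the slit, nor on $\mathbb R_\pm$, where $u\ne0$. So each end tends to $0_+$, $0_-$ or $\infty$.

Take a quarter circle about $0_+$, from $\mathbb R_+$ to the slit, that avoids the vertices and is transversal to the edges. It begins in $N$ and ends outside $N$, so one of our curves, $\gamma$, crosses it an odd number of times. Then $\gamma$ runs from $0_+$ to $0_-$ or to $\infty$. In either case Theorem 2 applies to the closure of $\gamma\cup\mathbb R_-$, and gives $\Lambda\subset\gamma$.

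Suppose that $\gamma$ ends at $0_-$. It then encloses the slit, and $N$ lies outside it. Let $\hat u=u$ outside $\gamma$ and $\hat u=-u$ inside. Near a point of an edge of $\gamma$, $\hat u$ equals $-|\operatorname{Re}w|$ on the outer side and $\pm|\operatorname{Re}w|$ on the inner side, so it is superharmonic. The vertices are removable, by continuity. Therefore
$$v=\hat u-\phi-2V^{\mu^0}=\begin{cases}V^\lambda-2V^{\mu^0}&\text{outside }\gamma,\\ -V^\lambda-2(\phi+V^{\mu^0})&\text{inside }\gamma,\end{cases}$$
which is harmonic off $\gamma$, is superharmonic in $\mathbb H$. It is bounded by (P3), and $\liminf v\ge0$ at every boundary point other than $0$, including $\infty$. Hence $v\ge0$. But where $\gamma$ crosses the imaginary axis, $v=-V^{\mu^0}-2xY<0$. So $\gamma$ ends at $\infty$. ∎

## 6. FINITENESS AND THE S-PROPERTY

**LEMMA 3.** Let $f$ be holomorphic in a half-disc $B=\{|z|<\epsilon,\ Y>0\}$ and continuous up to $(-\epsilon,\epsilon)\setminus\{0\}$, where it takes no value in $(-\infty,0]$. If $z^2f\in L^1(B)$, then the zeros of $f$ do not accumulate at $0$.

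PROOF: Let $m(s)=\int_0^\pi\log|f(se^{i\theta})|\,d\theta$, a continuous function of $s$. When the semicircle of radius $s$ contains no zero, let $a(s)$ be the increment of $\arg f$ along it. Cauchy's theorem for $z^{-1}\log f$ on half-annuli without zeros gives $s\,m'(s)=a(s)$.

Fix such a radius $s_0$, and let $n(s)$ count the zeros in $s<|z|<s_0$. On each real side of this half-annulus $\arg f$ changes by less than $2\pi$. By the argument principle, $a(s)=-2\pi n(s)+O(1)$.

If $n(s)\to\infty$ as $s\to0$, it follows that $m(s)/\log(1/s)\to\infty$. By Jensen's inequality $\int_0^\pi|f(se^{i\theta})|\,d\theta\ge\pi e^{m(s)/\pi}$, which then grows faster than any power of $1/s$. This contradicts $z^2f\in L^1(B)$. ∎

**THEOREM 5.** Let $\phi$ be given by (3), with $\rho^0$ as in (1). Under assumption (A) there is a piecewise smooth contour $C\in\mathbb F$ from $0_+$ to $0_-$, lying otherwise in $\mathbb K\cup\{\infty\}$, such that $\lambda^C$ exists and
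$$E_\phi(\lambda^C)=\max_{F\in\mathbb F}\ \inf_{\mu\in M(F)}E_\phi(\mu).$$
The support of $\lambda^C$ is a finite union of analytic arcs, and (4) holds at each of its interior points. At $0_\pm$ the contour is $C^1$ and not tangent to $\mathbb R$.

PROOF: *Finitely many arcs.* We have $\nabla u=\nabla V^\lambda-\nabla V^{\mu^0}+O(1+|z|)$, so $|z|^{-6}Q$ is integrable near infinity by (P1). In view of (9), Lemma 3 applies to $Q(-1/z)$. Thus the zeros of $Q$ do not accumulate at $\infty$.

At the origin we first remove the slit. Put
$$\tilde\phi=\phi+2H\,\mathbf 1_{\{X<0\}},\qquad\tilde u=V^\lambda+\tilde\phi. \tag{10}$$
In the strip $0<Y<A$ we have $\Delta\phi=2\pi\mu^0$ and $\Delta(H\mathbf 1_{\{X<0\}})=-\pi\mu^0$, so $\tilde\phi$ is harmonic there.

Choose a half-disc $B$ about $0$, inside this strip, so small that $X>0$ on $\gamma\cap B$. In $B$ the function $\tilde Q=(\tilde u_X-i\tilde u_Y)^2$ is holomorphic off $\gamma$ and equals $Q$ for $X>0$. It is therefore holomorphic in $B$. It is integrable, and $\tilde u_X=\mp H_X\ne0$ on $\mathbb R_\pm$. By Lemma 3 its zeros do not accumulate at $0$.

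Hence $\gamma$ has finitely many edges. By Lemma 2, each edge is contained in $\Lambda$ or disjoint from it, and is analytic up to its endpoints in $\mathbb K$. Since $\lambda$ has no atoms, $\Lambda$ is the closure in $\mathbb H$ of a finite union of edges.

*The S-property.* At a point of an edge in $\Lambda$ we are in case (b) of Lemma 2, and both sides of (4) equal $-|Q|^{1/2}$. At a vertex $z_0$ we have $u=O(|z-z_0|^{3/2})$, and both sides vanish.

*The ends of the contour.* The first edge of $\gamma$ lies in $\Lambda$. Otherwise $V^\lambda=O(Y)$ near $0$, and since $H\ge0$ near $0_+$, (3) and (5) would give $u<0$ there. This is impossible on $\gamma$.

Shrink $B$ so that it meets $\gamma$ only in this edge. Let $\hat u=\tilde u$ on the side of $\gamma$ adjacent to $\mathbb R_+$, and $\hat u=-\tilde u$ on the other side. By Lemma 2(b), $\hat u$ is harmonic in $B$. The function $h=\hat u+H$ vanishes on the diameter away from $0$ and has finite Dirichlet integral. Its odd reflection is therefore harmonic in the whole disc.

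So $\hat u=h-H$ is $C^1$ up to the diameter, with $\hat u_X(0)=-\pi\operatorname{Im}\rho^0(0)<0$. By the implicit function theorem, $\gamma$ is $C^1$ up to $0_+$ and not tangent to $\mathbb R$. Also,
$$u=-|\hat u|\ \text{ near }0_+,\qquad u=-H-h\ \text{ near }0_-. \tag{11}$$

As $h=O(Y)$, we have $u>0$ in a small sector at $0_-$ adjoining $\mathbb R_-$. We also have $u>0$ near each point of $\mathbb R_-$. Thus $\{u>0\}\cap\mathbb K$ contains a smooth graph $\gamma'$ over $\mathbb R_-$ that ends at $0_-$ with a straight segment. Let $C$ be the closure of $\gamma\cup\gamma'$. By Theorem 2, $C$ is a maximizer and $\lambda^C=\lambda$. ∎

## 7. CONCLUSION

Theorems 1 and 5 give the existence and regularity result of [1], with the maximum taken over all of $\mathbb F$. Assumption (A) was used once, to keep the closure of $N$ away from the slit. We have not considered the asymptotic analysis of the Schrödinger equation, or the extensions in the appendices of [1].

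## APPENDIX. THE POINT AT INFINITY

**PROPOSITION A.1.** If the maximizer $F$ in (A) does not contain $\infty$, then the contour in Theorem 5 can be chosen in $\mathbb K\cup\{0_\pm\}$.

PROOF: Let $P$ be the part of $\mathbb K\cup\mathbb R_-\cup\{0_\pm\}$ where $u\ge0$. Each point of $P$ is joined to all nearby points of $P$ by piecewise smooth paths in $P$. This is clear where $u>0$, and follows from Lemma 2 on $Z$. Near $0_+$ the set $P$ coincides with $\gamma$, by (11). Near $0_-$ the function $u$ decreases in $X$, so one can move left into the sector where $u>0$.

Since $F\subset P$ is connected, such a path joins $0_+$ to $0_-$. Move it off $\mathbb R_-$, erase its loops, and apply Theorem 2. ∎

**PROPOSITION A.2.** Let $\rho^0\equiv i$, and fix $x$ with $xA>\max V^{\mu^0}$. For large $t$, assumption (A) holds and every maximizer contains $\infty$.

PROOF: Here $\phi=-V^{\mu^0}+2xY+(4tY-\pi)X$. By (5) there are $b\in(0,A/2)$ and $c_2>0$ such that $\phi\le-c_2$ on $\{X\le0,\ b\le Y\le2b\}$ for all large $t$. A continuum $F\in\mathbb F$ not containing $\infty$ meets each horizontal half-line of this set. Carry the measure $dY$ to the rightmost intersection points. By (2), the image has energy at most $\iint\log\frac{Y+Y'}{|Y-Y'|}\,dY\,dY'$. A small multiple of it gives $E_\phi[F]\le-c_3<0$, with $c_3$ independent of $F$ and $t$.

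Let $\sigma$ be the restriction of $\mu^0$ to a segment $[0,i\epsilon]$ so short that $4E(\sigma)<c_3$. On the ray $X=Y$ we have $\phi\ge-V^\sigma-O(Y)+4tY^2$. Since (5) holds for $\sigma$, this gives $\phi\ge-2V^\sigma$ on the ray when $t$ is large. The closure of the union of the ray and $\mathbb R_-$ then has energy at least $-4E(\sigma)>-c_3$. So every maximizer contains $\infty$.

To verify (A), take any maximizer, with $\lambda$ and $u$ as in Theorem 2. For large $t$, $\phi>0$ on $L=\{X\ge0,\ Y=A/2\}$. Intersect the maximizer with the closure of the half-strip below $L$. The component containing $0_+$ reaches $\bar L$; let $F'$ be its union with $\bar L$. By Theorem 2, $F'\cup\overline{\mathbb R_-}$ is a maximizer and $\Lambda\subset F'$.

The folding map $T(z)=|X|+iY$ satisfies $G(Tz,T\eta)\ge G(z,\eta)$ and $\phi\circ T\ge\tilde\phi$, with $\tilde\phi$ as in (10). Let $\Phi$ be a variation as in Theorem 3, supported in any disc of the strip $0<Y<A$. Each $\mu\in M_c(T\Phi(F'))$ is the image of a measure $\mu'$ on $\Phi(F')$, and as in (8),
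$$E_\phi(\mu)\ge E_{\tilde\phi}(\mu')\ge-D(\tilde u\circ\Phi^{-1}-\tilde\phi).$$
Since $T\Phi(F')\cup\overline{\mathbb R_-}\in\mathbb F$, the proofs of Theorem 3 and Lemma 2 apply to $\tilde u$ throughout the strip.

Because $\Lambda\subset\{X\ge0\}$,
$$\tilde u(X+iY)-\tilde u(-X+iY)\ge8tXY\qquad(X\ge0).$$
At a zero $iY$ of $\tilde u$ in the strip, the left side would be $o(X)$ if $k\ge3$ or if case (b) held. So case (a) holds, and $\tilde u_X>0$ there.

Thus each point of $F'$ on the slit has a small neighborhood in which $\tilde u>0$ or $\tilde u_X>0$. Let $\chi\ge0$ be smooth, and positive exactly on the union of these neighborhoods. The flow of $\chi\,\partial_X$ moves $F'$ off the slit and keeps it in $\{u\ge0\}$. By Theorem 2 we obtain a maximizer satisfying (A). ∎
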